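# Classical stable and tempered stable laws that are freely infinitely divisible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a classically infinitely divisible law on $\mathbb R$ is also freely infinitely divisible whenever its Lévy measure is $q(x)x^{-2}dx$ with $q$ completely monotone on each half-line. This class is closed under classical convolution and contains every stable and every tempered stable law of index $\alpha\ge1$. The index $1$ is sharp. We also classify the classical stable laws completely: a nondegenerate $\alpha$-stable law is freely infinitely divisible if and only if either $\alpha\ge 1$, or $\frac12\le\alpha<1$ and the law is totally skewed. The same classification holds under exponential tempering.

## 1. Introduction

We write ID for classically infinitely divisible and FID for freely infinitely divisible. The two classes correspond under the Bercovici–Pata bijection [BP]. Jurek [J] gave random integral representations for two families of laws: one that encodes the FID laws, and the tempered stable laws of statistical physics, developed by Rosiński [R]. We show that there is a direct link: tempered stable laws of index at least one *are* FID.

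### Previous results

The Cauchy law is both classically and freely stable. Belinschi, Bożejko, Lehner and Speicher [BBLS] proved that the normal law is FID; see [HST, HU] for refinements. They asked whether this "is a singular result or whether there is a more conceptual broader theory behind this".

Hasebe [H14] asked which ID laws are FID. He proved that the positive $\frac12$-stable law is FID, as are gamma, beta prime and Student laws for many parameters. Other known members of $\mathrm{ID}\cap\mathrm{FID}$ include some Meixner laws [BH], certain classes of scale mixtures [AH, H16], and the *free* stable laws of index at most one [HSW].

To my knowledge, the normal, Cauchy and one-sided $\frac12$-stable laws were the only classical stable laws known to be FID. These are the three cases with elementary densities. The proofs in [BBLS, H14] use a first-order differential equation for the Cauchy transform, which is not available for general stable laws.

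### New results

Our main theorem gives a sufficient condition for free infinite divisibility in terms of the classical Lévy measure alone. Let $\mathcal T$ be the class of ID laws with arbitrary drift, arbitrary Gaussian part, and Lévy measure
$$\nu(dx)=\frac{q(x)}{x^2}\,dx,$$
where $x\mapsto q(x)$ and $x\mapsto q(-x)$ are completely monotone (possibly zero) on $(0,\infty)$.

**Theorem 1.** *Every law in $\mathcal T$ is freely infinitely divisible.*

The class $\mathcal T$ is closed under classical convolution, positive convolution powers and affine maps. So the normal law, which is the case $q=0$, belongs to an infinite-dimensional classical convolution cone consisting entirely of FID laws. This gives an answer to the question in [BBLS].

For $0<\alpha<2$, call an ID law *tempered $\alpha$-stable* if it has no Gaussian part and has Lévy density $q_\pm(|x|)\,|x|^{-1-\alpha}$ on $\pm x>0$, with $q_\pm$ bounded and completely monotone. We allow constant $q_\pm$, so stable laws are included. Call the law *two-sided* if both $q_+$ and $q_-$ are nonzero, and *one-sided* if exactly one is. If $\alpha\ge1$, then $x^{1-\alpha}q_\pm(x)$ is completely monotone, so the law belongs to $\mathcal T$.

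**Theorem 2.** *Let $0<\alpha<1$.*

1. *No two-sided tempered $\alpha$-stable law is FID.*
2. *Let $c>0$ and $\theta\ge0$. An ID law without Gaussian part and with Lévy measure $c\,x^{-1-\alpha}e^{-\theta x}\mathbf 1_{x>0}\,dx$ is FID if and only if $\alpha\ge\frac12$.*

The two theorems give the following classification.

**Corollary 3.** *Let $0<\alpha<2$. Let $\mu$ be a nondegenerate $\alpha$-stable law, or more generally a nondegenerate tempered $\alpha$-stable law with $q_\pm(x)=c_\pm e^{-\theta_\pm x}$ and $c_\pm,\theta_\pm\ge0$. Then $\mu$ is FID if and only if*
$$\alpha\ge1,\qquad\text{or}\qquad \tfrac12\le\alpha<1\ \text{ and $\mu$ is one-sided.}$$

For example, the Landau, Holtsmark and inverse Gaussian laws are FID.

Theorem 1 also applies to Jurek's random integrals. Let $Y$ be a Lévy process in a Hilbert space, let $1\le\alpha<2$, and suppose that $I=\int_0^\infty t\,dY(\Gamma(-\alpha,t))$ exists in the sense of [J]. Let $N$ be the Lévy measure of $\langle y,Y(1)\rangle$. Then $\langle y,I\rangle$ has Lévy density $x^{-1-\alpha}\int_0^\infty u^\alpha e^{-x/u}N(du)$ on $x>0$, and similarly on $x<0$. Hence every one-dimensional projection of $I$ is FID.

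We do not classify one-sided laws of index below one with a general tempering function.

### Method

We continue the Cauchy transform across the real axis and invert it by the argument principle, as in [BH, H16]. This requires curves along which the imaginary part of the continuation has the opposite sign. The main new step is to construct such curves from the classical cumulant function $\psi$. They are
$$\{\psi'(c):\ \operatorname{Im}(c\psi'(c)-\psi(c))=\pm\pi\}.$$
The sign is established by an exact steepest descent argument.

## 2. Two lemmas on free infinite divisibility

Write $\mathbb C^\pm$ for the open upper and lower half-planes. For a probability measure $\mu$, put $G(z)=\int(z-x)^{-1}\mu(dx)$ for $z\notin\mathbb R$. We work mainly on $\mathbb C^-$, where $\operatorname{Im}G>0$ and
$$\operatorname{Im}\frac1{G(z)}\le\operatorname{Im}z,\qquad G(z)=i\int_0^\infty\hat\mu(t)e^{-itz}\,dt.\tag{1}$$

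By [BV], $G|_{\mathbb C^-}$ has a holomorphic right inverse $K_\mu(w)\sim1/w$ on a truncated cone $\{|\operatorname{Re}w|<\operatorname{Im}w,\ |w|<\delta\}$. The Bercovici–Voiculescu criterion [BV], after complex conjugation, reads:

> $\mu$ is FID if and only if $R(w)=K_\mu(w)-1/w$ extends holomorphically to $\mathbb C^+$ with $\operatorname{Im}R\ge0$.

The class FID is invariant under affine maps and closed under weak convergence [BT, Theorem 5.13].

The first lemma is a variant of the criteria in [BH, H16].

**Lemma 4.** *Suppose that for every $\varepsilon\in(0,1)$ there are a bounded Jordan domain $D\supset\{|z|<1/\varepsilon,\ \operatorname{Im}z<-\varepsilon\}$ and a function $H$, continuous on $\overline D$ and holomorphic in $D$, with $H=G$ on $D\cap\mathbb C^-$. Suppose that $\partial D$ consists of two arcs $A,B$ with common endpoints such that:*

* *(a) at each point of $A$, either $\operatorname{Im}H\le0$ or $|H|\le\varepsilon$;*
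* *(b) on $B$ we have $|H|\ge1/\varepsilon$, and a continuous branch of $\arg H$ lies in $[-\pi,0]$ at one endpoint and in $[\pi,2\pi]$ at the other.*

*Then $\mu$ is FID.*

*Proof.* The curve $H(\partial D)$ avoids the connected set $U_\varepsilon=\{w\in\mathbb C^+:\varepsilon<|w|<1/\varepsilon\}$, which contains $i$.

On $B$ use the branch $\arg(H-i)=\arg H+\operatorname{Arg}(1-i/H)$. The last term has modulus less than $\pi/2$. On $A$, including its endpoints, $H-i\in\mathbb C^-$. Hence $\arg(H-i)$ passes from $(-\pi,0)$ to $(\pi,2\pi)$ along $B$, and then stays in $(\pi,2\pi)$ along $A$. So the winding number about $i$ has modulus one.

By the argument principle, $H$ takes each value in $U_\varepsilon$ exactly once in $D$, counted with multiplicity. Let $K_\varepsilon:U_\varepsilon\to D$ be the holomorphic inverse.

Fix a closed disc in the domain of $K_\mu$. For small $\varepsilon$ it lies in $U_\varepsilon$, and its image under $K_\mu$ lies in $D\cap\mathbb C^-$. Thus $K_\varepsilon=K_\mu$ on the disc. The maps $K_\varepsilon$ therefore combine to a holomorphic extension $K$ of $K_\mu$ to $\mathbb C^+$.

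If $K(w)\in\mathbb C^-$, then $w=G(K(w))$, and (1) gives $\operatorname{Im}(K(w)-1/w)\ge0$. Otherwise $\operatorname{Im}K(w)\ge0>\operatorname{Im}(1/w)$, and the same inequality holds. ∎

The second lemma is standard (compare [BB]). We use it for the negative results.

**Lemma 5.** *Let $\mu$ be FID and let $K(w)=1/w+R(w)$ on $\mathbb C^+$. Then $K(G(z))=z$ for all $z\in\mathbb C^-$, and $G(K(w))=w$ whenever $K(w)\in\mathbb C^-$.*

*Proof.* The first identity holds on an open set, hence on all of $\mathbb C^-$. Suppose $z=K(w)\in\mathbb C^-$. Both $1/w$ and $1/G(z)$ are fixed points of $\zeta\mapsto z-R(1/\zeta)$. This holomorphic map sends $\mathbb C^-$ into $\{\operatorname{Im}\zeta\le\operatorname{Im}z\}$. By the Schwarz lemma it has at most one fixed point. ∎

## 3. Proof of Theorem 1

### 3.1. Reduction

By Bernstein's theorem, $q(x)=\int_{[0,\infty)}e^{-\theta x}Q(d\theta)$ for $x>0$. The map $\theta\mapsto e^{-\theta x}$ is continuous from $[0,\infty)$ into $L^1((0,\infty),dx/(1+x^2))$. The $Q$-integral of its norm is finite because $\nu$ is a Lévy measure. So $q$ is a limit in this space of finite positive combinations of exponentials with $\theta>0$. The same holds on the negative half-line.

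The corresponding characteristic functions converge, since for each $t$ the function
$$\Big(e^{itx}-1-\frac{itx}{1+x^2}\Big)\frac{1+x^2}{x^2}$$
is bounded. We may also add a small Gaussian part, perturb the coefficients, translate and rescale.

It therefore suffices to treat centred laws with Gaussian variance $1$ and
$$q(x)=\sum_{j=1}^n\frac{a_j}{|\theta_j|}\,e^{-\theta_jx}\,\mathbf 1_{\theta_jx>0}.$$
Here $a_j>0$, the $\theta_j$ are distinct nonzero reals, and
$$\text{no subfamily of the }a_j\text{ has sum }1.\tag{2}$$

For such a law $\hat\mu(t)=e^{\psi(it)}$ for $t\ge0$, where
$$\psi(\lambda)=\frac{\lambda^2}2+\sum_ja_j\Big[\Big(1-\frac\lambda{\theta_j}\Big)\log\Big(1-\frac\lambda{\theta_j}\Big)+\frac\lambda{\theta_j}\Big].$$
Logarithms are principal for $\lambda\in\mathbb C^+$, and values on $\mathbb R$ are limits from above. The function $\psi$ is continuous on $\overline{\mathbb C^+}$, and $\psi(\lambda)=\lambda^2/2+O(|\lambda|\log|\lambda|)$ at infinity. We have
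$$\psi'(\lambda)=\lambda-\sum_j\frac{a_j}{\theta_j}\log\Big(1-\frac\lambda{\theta_j}\Big),\qquad \psi''(\lambda)=1+\sum_j\frac{a_j}{\theta_j(\theta_j-\lambda)}.\tag{3}$$
Put
$$\Psi(\lambda)=\lambda\psi'(\lambda)-\psi(\lambda)=\frac{\lambda^2}2-\sum_ja_j\Big[\log\Big(1-\frac\lambda{\theta_j}\Big)+\frac\lambda{\theta_j}\Big].\tag{4}$$
Then $\Psi'(\lambda)=\lambda\psi''(\lambda)=\lambda+\sum_ja_j\big((\theta_j-\lambda)^{-1}-\theta_j^{-1}\big)$. Consequently, on $\mathbb C^+$,
$$\operatorname{Im}\Psi'(\lambda)\ge\operatorname{Im}\lambda,\qquad \operatorname{Im}\lambda\le\operatorname{Im}\psi'(\lambda)\le\operatorname{Im}\lambda+\pi\sum_j\frac{a_j}{|\theta_j|}.\tag{5}$$

The function $\psi'$ is *injective* on $\mathbb C^+$. Indeed, on the convex strip $0<\operatorname{Im}\omega<\pi$, the map $\omega\mapsto\psi'(e^\omega)$ has derivative $\Psi'(e^\omega)\in\mathbb C^+$. So all its difference quotients lie in $\mathbb C^+$. (This is the Noshiro–Warschawski argument.)

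Since $|\hat\mu(t)|\le e^{-t^2/2}$, formula (1) extends $G|_{\mathbb C^-}$ to the entire function
$$H(z)=\int_0^{i\infty}e^{\psi(\lambda)-\lambda z}\,d\lambda .$$
The Riemann–Lebesgue lemma gives, for every $C$,
$$H(z)\to0\quad\text{as }|z|\to\infty\text{ with }\operatorname{Im}z\le C.\tag{6}$$

### 3.2. A lemma about horizontal lines

The next lemma will show that a path of steepest descent never returns to the height of its saddle point.

**Lemma 6.** *For $c\in\mathbb C^+$ and $h\in\mathbb R$,*
$$J(c,h):=\int_0^1(1-v)\,\psi''(c+vh)\,dv\notin(-\infty,0].$$

*Proof.* For real $\theta$ let
$$g(\theta)=\int_0^1\frac{1-v}{\theta-c-vh}\,dv\in\mathbb C^+.$$
We claim that $\arg g(\theta)\in(0,\pi)$ is nonincreasing in $\theta$. This is clear if $h=0$.

For $h\ne0$ consider
$$g_0(\zeta)=\int_0^1\frac{1-v}{\zeta-v}\,dv=1+(1-\zeta)\log\frac\zeta{\zeta-1},\qquad\zeta\in\mathbb C^-.$$
The bounded harmonic function $\arg g_0$ has boundary value $\pi$ on $(-\infty,0)$ and $0$ on $(1,\infty)$. For $0<x<1$,
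$$\pi\cot\arg g_0(x-i0)=\frac1{1-x}+\log\frac x{1-x},$$
which is increasing. So the boundary function is nonincreasing. By the Poisson formula, $\arg g_0$ is nonincreasing along every horizontal line in $\mathbb C^-$.

If $h>0$, then $\arg g(\theta)=\arg g_0((\theta-c)/h)$. If $h<0$, then $\arg g(\theta)=\pi-\arg g_0((\theta-\bar c)/h)$. The claim follows in both cases.

Let $\omega=\arg g(0)\in(0,\pi)$. By (3),
$$J(c,h)=\frac12+\sum_j\frac{a_j}{\theta_j}\,g(\theta_j).$$
The terms with $\theta_j>0$ have argument in $(0,\omega]$. Those with $\theta_j<0$ have argument in $[\omega-\pi,0)$. Hence $J(c,h)$ lies in the open half-plane $\{\omega-\pi<\arg<\omega\}$, which does not meet $(-\infty,0]$. ∎

### 3.3. The sign of $\operatorname{Im}H$

**Proposition 7.** *If $c\in\mathbb C^+$ and $\operatorname{Im}\Psi(c)=\pm\pi$, then $\operatorname{Im}H(\psi'(c))<0$.*

*Proof.* Reflecting $\mu$ replaces $\psi(\lambda)$, $\Psi(\lambda)$ and $H(z)$ by $\overline{\psi(-\bar\lambda)}$, $\overline{\Psi(-\bar\lambda)}$ and $-\overline{H(-\bar z)}$. This exchanges the two cases, so assume $\operatorname{Im}\Psi(c)=\pi$.

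Put $z=\psi'(c)$ and $\Phi(\lambda)=\psi(\lambda)-\lambda z$. Then $\Phi(c)=-\Psi(c)$, so $e^{\Phi(c)}$ is a negative real number. Since $\psi'$ is injective, $c$ is the only zero of $\Phi'$ in $\mathbb C^+$, and it is simple.

*Step 1: the descent paths.* For small $u>0$, the equation
$$\Phi(\lambda)=\Phi(c)-u\tag{7}$$
has two solutions near $c$, namely $\lambda_\pm(u)=c\pm\sqrt{-2u/\psi''(c)}+O(u)$. By Lemma 6 with $h=0$, the square root is not real. Label the solutions so that
$$\operatorname{Im}\lambda_-(u)<\operatorname{Im}c<\operatorname{Im}\lambda_+(u).\tag{8}$$
Continue them as solutions of $\lambda'=-1/\Phi'(\lambda)$ in $\mathbb C^+\setminus\{c\}$, on maximal intervals $(0,u_\pm)$. Equation (7) persists. So does (8): if $\lambda_\pm(u)=c+h$ with $h$ real, Taylor's formula gives $-u=h^2J(c,h)$, contrary to Lemma 6.

Recall that $\Phi(\lambda)\sim\lambda^2/2$ at infinity. By (7) and (8), $\lambda_+$ cannot leave all compact subsets of $\mathbb C^+\setminus\{c\}$ as $u$ approaches a finite positive value. Thus $u_+=\infty$, and $\lambda_+(u)\sim i\sqrt{2u}$ as $u\to\infty$.

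In the strip $0\le\operatorname{Im}\lambda\le\operatorname{Im}c$, the function $\operatorname{Re}\Phi$ is bounded below and tends to $+\infty$ at infinity. Hence $u_-<\infty$ and $\lambda_-$ is bounded. By maximality, $\operatorname{Im}\lambda_-(u)\to0$ as $u\uparrow u_-$.

The cluster set of $\lambda_-$ at $u_-$ is a connected subset of $\mathbb R$ on which $\Phi$ is constant. By (3), $\Phi$ is not constant on any interval. So $\lambda_-(u)$ converges to a real point $b$, and $\operatorname{Im}\Phi(b)=-\pi$.

*Step 2: the landing point.* Let $V(s)=\operatorname{Im}\Phi(s)$ for real $s$. Then $V(0)=0$ and $V(b)=-\pi$. Away from the $\theta_j$,
$$V'(s)=-\operatorname{Im}z+\pi\sum_{\theta_j\text{ between }0\text{ and }s}\frac{a_j}{|\theta_j|}.$$
Thus $V$ is convex on $[0,\infty)$ and concave on $(-\infty,0]$.

Let $m=\min(V'(b-),V'(b+))$. Each term $-(a_j/\theta_j)\log(1-\lambda/\theta_j)$ in (3) has nonnegative imaginary part and is continuous except at $\theta_j$. Therefore
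$$\liminf_{\mathbb C^+\ni\lambda\to b}\operatorname{Im}\Phi'(\lambda)\ge m.$$
If $m>0$, then $\operatorname{Im}\lambda_-'=\operatorname{Im}\Phi'/|\Phi'|^2>0$ for $u$ near $u_-$. This is impossible, since $\operatorname{Im}\lambda_-$ is positive and tends to $0$. So $m\le0$.

If $b<0$, concavity would give $m\ge(V(0)-V(b))/|b|>0$. Hence $b>0$, and by convexity $V'(b-)=m\le0$. It follows that $V$ is nonincreasing on $[0,b]$, with values in $[-\pi,0]$. Therefore
$$\operatorname{Im}\int_0^be^{\Phi(s)}ds=\int_0^be^{\operatorname{Re}\Phi(s)}\sin V(s)\,ds\le0.\tag{9}$$

*Step 3: the integral.* Let $P$ be the primitive of $e^\Phi$ on $\mathbb C^+$ that is continuous on $\overline{\mathbb C^+}$ and vanishes at $0$. Since $e^\Phi$ has Gaussian decay in a sector around the positive imaginary axis, $P(\lambda_+(u))\to H(z)$ as $u\to\infty$.

Set $\lambda_-(u)=b$ for $u\ge u_-$. For $0<u<u_\pm$ we have $\frac d{du}P(\lambda_\pm(u))=e^{\Phi(c)}e^{-u}\lambda_\pm'(u)$. Integration by parts gives
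$$H(z)-P(c)=e^{\Phi(c)}\int_0^\infty e^{-u}(\lambda_+(u)-c)\,du,$$
$$P(b)-P(c)=e^{\Phi(c)}\int_0^\infty e^{-u}(\lambda_-(u)-c)\,du.$$
Subtracting,
$$H(z)=\int_0^be^{\Phi(s)}ds+e^{\Phi(c)}\int_0^\infty e^{-u}\big(\lambda_+(u)-\lambda_-(u)\big)\,du.$$
The last integral lies in $\mathbb C^+$ by (8), and $e^{\Phi(c)}<0$. Together with (9), this gives $\operatorname{Im}H(z)<0$. ∎

### 3.4. Large values of $H$

**Lemma 8.** *Let $c=s+iL$. As $L\to+\infty$, uniformly for real $s$ in bounded sets,*
$$H(\psi'(c))=i\sqrt{2\pi}\,e^{-\Psi(c)}(1+o(1)),\qquad\operatorname{Re}\Psi(c)\to-\infty.$$

*Proof.* The second statement follows from (4). With $\Phi(\lambda)=\psi(\lambda)-\lambda\psi'(c)$,
$$H(\psi'(c))=ie^{-\Psi(c)}\int_{-L}^\infty e^{k(\tau)}d\tau,\qquad k(\tau)=\Phi(i(L+\tau))-\Phi(c).$$
Since $\psi''\to1$ at infinity, Taylor's formula gives $k(\tau)=(i\tau-s)^2/2+o(1)$, uniformly for bounded $s$ and $\tau$. For the same reason $k(0)$ and $k'(0)$ are bounded.

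By (3), $\operatorname{Re}\psi''(it)\ge1$, so $\operatorname{Re}k''\le-1$. Hence $\operatorname{Re}k(\tau)\le C+C|\tau|-\tau^2/2$. Now use dominated convergence and $\int_{\mathbb R}e^{(i\tau-s)^2/2}d\tau=\sqrt{2\pi}$. ∎

### 3.5. The contour

For $\lambda=s+it$ with $t>0$, formula (4) gives
$$\operatorname{Im}\Psi(\lambda)=st-\sum_ja_j\Big[\arg\Big(1-\frac\lambda{\theta_j}\Big)+\frac t{\theta_j}\Big].\tag{10}$$
By (5), this increases strictly from $-\infty$ to $+\infty$ as $s$ runs over $\mathbb R$. So there are unique points $c_\pm(t)$ of height $t$ with $\operatorname{Im}\Psi(c_\pm(t))=\pm\pi$. They depend smoothly on $t$, and $c_-(t)$ lies to the left of $c_+(t)$. By (10), their real parts stay bounded as $t\to\infty$.

We claim that
$$\operatorname{Re}\psi'(c_\pm(t))\to\pm\infty\qquad(t\downarrow0).\tag{11}$$
By reflection it suffices to consider $c_+$. For $s\le0$, (10) gives $\operatorname{Im}\Psi\le Ct$. So $\operatorname{Re}c_+(t)>0$ for small $t$. At a real point $s\ge0$ other than the $\theta_j$, the function $\operatorname{Im}\Psi$ is continuous with value $\pi\sum_{0<\theta_j<s}a_j$. By (2) this value differs from $\pi$. So the only possible limit points of $c_+(t)$ as $t\downarrow0$ are $+\infty$ and the positive $\theta_j$. At each of them $\operatorname{Re}\psi'\to+\infty$, by (3). This proves (11).

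Fix $\varepsilon\in(0,1)$. Let $B$ be the image under $\psi'$ of the horizontal segment $[c_-(L),c_+(L)]$. By Lemma 8, for large $L$ we have $|H|\ge1/\varepsilon$ on $B$, and a continuous branch of $\arg H$ there equals $\pi/2-\operatorname{Im}\Psi+o(1)$. Its endpoint values are $-\pi/2+o(1)$ and $3\pi/2+o(1)$. Fix $L$ so large that condition (b) of Lemma 4 holds.

Let $\Gamma_\pm=\{\psi'(c_\pm(t)):0<t\le L\}$. Since $\psi'$ is injective, $\Gamma_-\cup B\cup\Gamma_+$ is a simple curve. By (5) it lies in a strip $0<\operatorname{Im}z\le C$. By (11) its two ends tend to $-\infty$ and $+\infty$.

Take $T$ large. Starting from $B$, follow $\Gamma_\pm$ until it first meets the line $\operatorname{Re}z=\pm T$. Then go vertically down to $\pm T-iT$, and join these two points horizontally. For large $T$ this is a Jordan curve, and its interior $D$ contains the rectangle $\{|\operatorname{Re}z|<T,\ -T<\operatorname{Im}z<0\}$.

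On $\Gamma_\pm$ we have $\operatorname{Im}H<0$, by Proposition 7. On the three straight sides we have $|H|\le\varepsilon$ for large $T$, by (6). So Lemma 4 applies, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2(1)

The obstruction is that an FID density is analytic wherever it is positive (compare [BB]).

After a translation, $\mu$ is the law of $X_+-X_-$, where $X_\pm$ are independent positive ID variables with zero drift. Write $q_\pm(x)=\int e^{-\theta x}Q_\pm(d\theta)$, with $Q_\pm$ finite and nonzero. Then $\hat\mu(t)=e^{\psi(it)}$, where now
$$\psi(\lambda)=\Gamma(-\alpha)\sum_\pm\int\big((\theta\mp\lambda)^\alpha-\theta^\alpha\big)\,Q_\pm(d\theta).$$
This function is holomorphic on $\mathbb C^+$ and continuous on its closure, where it satisfies
$$|\psi(\lambda)|\le C|\lambda|^\alpha.\tag{12}$$

For $t\ge1$ we have $\int_0^{1/t}(1-\cos tx)q_\pm(x)x^{-1-\alpha}dx\ge c\,t^\alpha$ with $c>0$. So the characteristic functions of $X_\pm$ are $O(e^{-c|t|^\alpha})$, and $X_\pm$ have bounded continuous densities $f_\pm$. Both laws have support $[0,\infty)$ [S, Theorem 24.10]. Each density is therefore positive on a dense open subset of $(0,\infty)$. Hence the density $f$ of $\mu$ satisfies $f(0)=\int f_+f_->0$.

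By (1), $G$ and $G'$ extend continuously to $\overline{\mathbb C^-}$, and $\operatorname{Im}G(0)=\pi f(0)>0$.

Suppose that $\mu$ is FID. Lemma 5 gives $K(G(0))=0$ and $K'(G(0))G'(0)=1$. So a local inverse of $K$ extends $G|_{\mathbb C^-}$ holomorphically to a disc $|z|<2\delta$.

For $\operatorname{Re}z>0$ and $\operatorname{Im}z<0$, (12) allows us to rotate the contour in (1):
$$G(z)=\int_0^\infty e^{\psi(s)-sz}\,ds.$$
This extends $G|_{\mathbb C^-}$ to $\operatorname{Re}z>0$, with bound $C'/\operatorname{Re}z$ for $\operatorname{Re}z\ge\delta$. Rotating to the negative half-line treats $\operatorname{Re}z<0$ in the same way. These extensions agree on their overlaps, which are convex and meet $\mathbb C^-$.

Thus $G|_{\mathbb C^-}$ extends holomorphically to $\operatorname{Im}z<\delta$, with bound $C''/(1+|\operatorname{Re}z|)$. By the Paley–Wiener theorem and (1), $e^{\delta t}\hat\mu(t)\in L^2(0,\infty)$. But (12) gives $|\hat\mu(t)|\ge e^{-Ct^\alpha}$, and $\alpha<1$. This is a contradiction. ∎

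## 5. Proof of Theorem 2(2)

### 5.1. Analytic continuation

After an affine change, which may alter $\theta$, the law $\mu$ has density
$$f(x)=e^{\theta^\alpha-\theta x}f_\alpha(x)\quad(x>0),\qquad\text{where}\quad\int_0^\infty e^{-sx}f_\alpha(x)\,dx=e^{-s^\alpha}.$$
Its characteristic function is integrable. By (1) and conjugation, $G$ extends continuously to each closed half-plane, is bounded, and tends to $0$ at infinity. The two extensions are real and equal on $(-\infty,0]$.

Put $\psi(s)=\theta^\alpha-(\theta-s)^\alpha$ for $s\le\theta$, and define the entire function $M(w)=\int_0^\infty e^{-t-wt^\alpha}dt$. For $z<0$ we have $G(z)=-\int_{-\infty}^0e^{\psi(s)-sz}ds$. Writing $-\int_{-\infty}^0=\int_0^\theta-\int_{-\infty}^\theta$ gives
$$G(z)=\int_0^\theta e^{\psi(s)-sz}ds+\frac{e^{\theta^\alpha-\theta z}}z\,M\big((-z)^{-\alpha}\big),\qquad z\notin[0,\infty).$$
So $G|_{\mathbb C^-}$ extends to $W=\mathbb C\setminus(-\infty,0]$ as
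$$H(z)=\int_0^\theta e^{\psi(s)-sz}ds+\frac{e^{\theta^\alpha-\theta z}}z\,M\big(e^{-i\pi\alpha}z^{-\alpha}\big).\tag{13}$$
By Stieltjes inversion,
$$f_\alpha(z)=\frac{M(e^{-i\pi\alpha}z^{-\alpha})-M(e^{i\pi\alpha}z^{-\alpha})}{2\pi iz},\qquad H=G+2\pi if\ \text{ on }\mathbb C^+.\tag{14}$$
Since $\operatorname{Im}G<0$ on $\mathbb C^+$, we obtain the following implication, used in a similar way in [H16]:
$$z\in\mathbb C^+,\quad\operatorname{Re}f(z)\le0\quad\Longrightarrow\quad\operatorname{Im}H(z)<0.\tag{15}$$

Formula (14) extends $f_\alpha$ holomorphically to $W$, and continuously to both sides of the negative axis. Expanding $M$ at $0$ gives, for some $c_\alpha>0$,
$$f_\alpha(z)=c_\alpha z^{-1-\alpha}(1+o(1))\qquad(z\to\infty,\ z\in W).\tag{16}$$

Set
$$\gamma=\frac\alpha{1-\alpha},\qquad\beta=\frac\pi\gamma,\qquad\kappa=(1-\alpha)\alpha^\gamma,$$
and define $S$ by
$$f_\alpha(z)=z^{-1-\gamma/2}\,e^{-\kappa z^{-\gamma}}\,S(z).$$

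We use one classical asymptotic formula. The function $zf_\alpha(z)$ is the Wright function $\phi(-\alpha,0;-y)$ at $y=z^{-\alpha}$. Wright's theorem ([W]; see [GLM, Theorem 2.1.3]) states that
$$\phi(-\alpha,0;-y)=Y^{1/2}e^{-Y}\big(A_0+O(1/Y)\big),\qquad Y=(1-\alpha)(\alpha^\alpha y)^{1/(1-\alpha)},$$
with $A_0>0$. This holds as $y\to\infty$ in any closed subsector of $|\arg y|<\min(\frac32\pi(1-\alpha),\pi)$. Here $Y=\kappa z^{-\gamma}$, so
$$S(z)\to S_0>0\qquad\text{as }z\to0\text{ with }0\le\arg z\le\min(\beta,\pi).\tag{17}$$

Finally, for $z=re^{i\varphi}$, the number $f(z)$ is a positive multiple of $e^{i\Theta}S(z)$, where
$$\Theta(r,\varphi)=\kappa r^{-\gamma}\sin\gamma\varphi-(1+\gamma/2)\varphi-\theta r\sin\varphi.\tag{18}$$

### 5.2. The case $\alpha\ge\frac12$

By weak closedness we may assume $\alpha>\frac12$ and $\theta>0$. Then $0<\beta<\pi$. Since $\alpha(\pi+\beta)=\pi$, on the ray $z=re^{i\beta}$ we have
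$$M(e^{-i\pi\alpha}z^{-\alpha})=M(-r^{-\alpha})>0.\tag{19}$$

*Step 1: $\operatorname{Im}S\ge0$ in the sector $0\le\arg z\le\beta$.* Let $G_0$ be the Cauchy transform of $f_\alpha(x)\,dx$. On the ray $\arg z=\beta$, formulas (13) and (14) with $\theta=0$ give
$$2\pi i\,zf_\alpha(z)=M(-r^{-\alpha})-zG_0(z).$$
Also
$$\operatorname{Im}(zG_0(z))=-\operatorname{Im}z\int_0^\infty\frac{x f_\alpha(x)}{|z-x|^{2}}\,dx<0.$$
Hence $\operatorname{Re}(zf_\alpha(z))>0$ on the ray. There $S(z)=i\,r^{\gamma/2}e^{-\kappa r^{-\gamma}}zf_\alpha(z)$, so $\operatorname{Im}S>0$.

On the positive axis $S$ is real. By (17) it is continuous at $0$, and by (16) it is $O(|z|^{\gamma/2})$ at infinity. The sector has opening $\pi/\gamma$. So the Phragmén–Lindelöf principle gives $|e^{iS}|\le1$ in the sector, as claimed.

*Step 2: three curves on which $\operatorname{Im}H\le0$.* For $0<\varphi<\beta$, the function $r\mapsto\Theta(r,\varphi)$ decreases strictly from $+\infty$ to $-\infty$. Define continuous functions $r_1<r_2$ on $(0,\beta)$ by
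$$\Theta(r_1(\varphi),\varphi)=\frac\pi2,\qquad\Theta(r_2(\varphi),\varphi)=-\frac{3\pi}2.$$
On both curves $f$ is a positive multiple of $iS$, so $\operatorname{Re}f\le0$ by Step 1. By (15), $\operatorname{Im}H<0$ on both.

We have $\Theta(r,0)=0$ and $\Theta(r,\beta)=-\pi/2-\beta-\theta r\sin\beta$. By monotonicity in $r$,
$$r_1(0+)=r_1(\beta-)=0,\qquad r_2(0+)=\infty,\qquad r_2(\beta-)=r_*:=\frac{\pi-\beta}{\theta\sin\beta}.$$

The third curve is the segment $z=re^{i\beta}$, $0<r\le r_*$. On it $\theta\operatorname{Im}z\le\pi-\beta$, so the integrand in (13) has nonpositive imaginary part. By (19), the second term of (13) has argument $-\beta-\theta\operatorname{Im}z\in[-\pi,0)$. So $\operatorname{Im}H\le0$ on this segment too.

*Step 3: the contour.* Fix $\varepsilon\in(0,1)$. For $\varphi_0$ close to $\beta$ put
$$\delta=r_1(\varphi_0),\qquad B=\{\delta e^{i\varphi}:\varphi_0\le\varphi\le\beta\}.$$
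As $\varphi_0\uparrow\beta$, we have $\delta\to0$, and $\cos\gamma\varphi\to-1$ uniformly on $B$. By (17), $|f|\to\infty$ uniformly on $B$. Since $G$ is bounded, $H=2\pi if\,(1+o(1))$ there.

A continuous branch of $\arg H$ on $B$ is therefore $\pi/2+\Theta+o(1)$. At $\varphi=\beta$ it equals $-\beta+o(1)\in(-\pi,0)$. At $\varphi=\varphi_0$ it equals $\pi+o(1)$, and it lies in $[\pi,2\pi]$ because $\operatorname{Im}H<0$ at that point. Fix $\varphi_0$ so that condition (b) of Lemma 4 holds and $\delta<\inf r_2$.

For large $T$ let
$$D=\{re^{i\varphi}:-\pi<\varphi<\beta,\ \rho_1(\varphi)<r<\rho_2(\varphi)\}.$$
Here $\rho_1=0$ and $\rho_2=T$ for $\varphi\le0$, while for $\varphi>0$
$$\rho_1(\varphi)=r_1(\min(\varphi,\varphi_0)),\qquad\rho_2(\varphi)=\min(r_2(\varphi),T).$$
This is a Jordan domain containing the lower half-disc of radius $T$.

The function $H$ extends continuously to $\overline D$. Only the origin needs checking. If $z\to0$ in $\overline D\cap\mathbb C^+$, then $\arg z\to0$. So $f(z)\to0$ by (17), and $H(z)\to G(0)$ by (14).

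Every point of $\partial D$ outside $B$ lies on $[-T,0]$, on one of the three curves of Step 2, or on $|z|=T$. On $[-T,0]$ the function $H$ is real. For large $T$, the boundary points with $|z|=T$ lie in $\overline{\mathbb C^-}$ or in the first quadrant. There $|H|\le\varepsilon$ for large $T$, by (14), (16) and the decay of $G$. So condition (a) holds, and Lemma 4 shows that $\mu$ is FID.

### 5.3. The case $\alpha<\frac12$

Bosch and Simon [BS] proved that $f_\alpha$ is hyperbolically completely monotone for $\alpha\le\frac12$. Such a density has the representation [Bo, Chapter 5]
$$Cx^{p-1}\exp\Big(-b_1x-\frac{b_2}x+\int\log\frac{t+1}{t+x}\,m_1(dt)+\int\log\frac{t+1}{t+1/x}\,m_2(dt)\Big),$$
where $m_1,m_2$ are measures on $[1,\infty)$ that integrate $1/(1+t)$. In particular, $f$ has no zeros in $W$.

Let $a(z)$ be the continuous argument of $f$ on $\mathbb C^+\cup(0,\infty)$ that vanishes on $(0,\infty)$. Set $a=0$ on $\mathbb C^-$. Then $a$ is continuous on $W$.

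We first show that $f$ is bounded on $Z=\{z\in\mathbb C^+:|a(z)|<\pi/2\}$. Write $z=re^{i\varphi}$, and note that now $\gamma<1$ and $\beta>\pi$.

* As $r\to0$, (17) gives $a=\Theta+o(1)$. By (18), this tends to $+\infty$ uniformly for $\pi/2\le\varphi<\pi$. So the points of $Z$ near $0$ have $\varphi<\pi/2$. There $f\to0$, by (17).
* As $r\to\infty$, (16) gives $a=-(1+\alpha)\varphi-\theta r\sin\varphi+o(1)$. So the points of $Z$ near infinity also have $\varphi<\pi/2$. There $f\to0$, by (16).
* For $r$ in a compact subset of $(0,\infty)$, $f$ is bounded by (14).

Suppose that $\mu$ is FID, and let $\Omega=K(\mathbb C^+)$. By Lemma 5, this is a domain containing $\mathbb C^-$.

We claim that $\Omega\subset W$. Suppose $K(w)=x\le0$. Since $K$ is an open map, there are $w_n\to w$ with $K(w_n)\in\mathbb C^-$. Lemma 5 gives $w_n=G(K(w_n))\to G(x)\in\mathbb R$. This contradicts $w\in\mathbb C^+$.

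Hence $H\circ K$ is holomorphic on $\mathbb C^+$, and it is the identity by analytic continuation. In particular,
$$H(\Omega)=\mathbb C^+.$$
By (15), $\operatorname{Re}f>0$ on $\Omega\cap\mathbb C^+$. So $a$ omits the values $\pm\pi/2$ on the connected set $\Omega$. As $a=0$ on $\mathbb C^-$, it follows that $\Omega\cap\mathbb C^+\subset Z$.

But $G$ is bounded, and $f$ is bounded on $Z$. By (14), $H$ is then bounded on $\Omega$, which contradicts $H(\Omega)=\mathbb C^+$. This completes the proof of Theorem 2. ∎
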